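\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\tor}[1]{\|#1\|_{\mathbb T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sinc}{sinc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\title{Contextual Bilateral Trade with Unreliable Feedback:\\ The Computational Price of Budget Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

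\begin{abstract}
We study repeated bilateral trade with valuations that are linear in a $d$-dimensional context, when the feedback may be wrong. In each of $T$ rounds the learner posts budget-balanced prices and is told whether a trade happened, and this bit is flipped with a constant probability $\eta<1/2$. Regret is measured against the omniscient pricing strategy.

We show that, for horizons above a fixed polynomial in $d$, the minimax regret is $\Theta(d\log T)$ for both gain from trade and profit. Our main result is that no efficient algorithm comes close. Under the Learning with Errors assumption, every polynomial-time algorithm has regret $T^{1/2-o(1)}$ at every horizon polynomial in $d$. For gain from trade we match this with a polynomial-time algorithm of regret $O(\sqrt{T\log d})$. If the flip probability is only known to be \emph{at most} $\eta$, the minimax regret for gain from trade is still $\Theta(d\log T)$, but polynomial-time algorithms have regret $T^{1-o(1)}$.

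The obstacle is the combination of one-bit feedback and per-round budget balance. With a separate noisy bit from each agent, or with an expected total subsidy of $O(d\log T)$, regret $O(d\log T)$ is achievable in polynomial time for both objectives and both kinds of noise. For noiseless feedback, our method gives an explicit algorithm with the optimal $O(\sqrt d)$ gain-from-trade regret and $O(d^2)$ operations per round.
\end{abstract}

\section{Introduction}

An intermediary between a seller and a buyer must find prices that both accept, without paying for the trade itself. This requirement of budget balance is known to limit what mechanisms can achieve \citep{MS83}, and it also shapes what can be learned when the interaction is repeated \citep{CCCFL24,BCCF24}. In the contextual version of the problem \citep{GBCCP25}, each round comes with a feature vector $x_t$. The valuations of the seller and the buyer are $\ip{s,x_t}$ and $\ip{b,x_t}$ for two unknown vectors $s,b\in\R^d$, and the learner competes with a strategy that knows both.

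The most demanding version combines \emph{one-bit feedback}, where the learner only sees whether a trade happened, with \emph{per-round budget balance}. For gain from trade, \citet{C26a} obtained regret $O(d\log d)$ when either restriction is relaxed, and $O(d6^d)$ when both are imposed. The same authors then proved the tight bound $\Theta(\sqrt d)$ under both restrictions \citep{C26b}. This is also the rate of contextual search, where there is a single agent and no budget. With exact feedback, then, the two restrictions turn out to be harmless.

Feedback is rarely exact. Transactions are attributed to the wrong offer, deals close off the platform, and outcomes may be randomized for privacy. \citet{C26a} pose noisy or imprecise feedback as an open direction, and suggest that it may rule out sublinear regret against the omniscient strategy. We consider two standard ways in which a bit can be unreliable.
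\begin{itemize}
\item \textbf{Random flips}: each report is wrong independently with probability $\eta<1/2$.
\item \textbf{Bounded flips} (Massart noise): each report is wrong with probability at most $\eta$. The exact probability is unknown and may depend on the context and the prices.
\end{itemize}
For contextual search, random flips change the regret only by a constant factor, even for polynomial-time algorithms \citep{Sakaue26}. We show that bilateral trade behaves very differently. Logarithmic regret is compatible with any two of one-bit feedback, per-round budget balance and polynomial time. Under a standard lattice assumption, it is not compatible with all three.

\subsection{Our Results}

In this overview $\eta\in(0,1/2)$ is a constant. Table~\ref{tab} summarizes the bounds for gain from trade.

\paragraph{Minimax regret.} We first allow unlimited computation, with one bit and per-round budget balance.
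\begin{itemize}
\item Regret $O(d\log T)$ is achievable for gain from trade under bounded flips (Theorem~\ref{thm:gft}), and for profit under random flips (Theorem~\ref{thm:profit}).
\item Regret $\Omega(d\log T)$ is necessary for both objectives, already under random flips (Theorem~\ref{thm:lower}). In particular, horizon-independent regret is no longer possible.
\end{itemize}

\paragraph{Polynomial time.} We then restrict the running time.
\begin{itemize}
\item Under the Learning with Errors (LWE) assumption, the regret is at least $T^{1/2-\delta}$ under random flips and at least $T^{1-\delta}$ under bounded flips. This holds for both objectives, every $\delta>0$, and every horizon polynomial in $d$ (Theorem~\ref{thm:hard}).
\item Under random flips, a polynomial-time algorithm has gain-from-trade regret $O(\sqrt{T\log d})$ (Theorem~\ref{thm:sqrt}). Since regret $O(T)$ is trivial, both exponents are tight.
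\item With two noisy bits, or with one noisy bit and expected negative profit $O(d\log T)$, a polynomial-time algorithm has regret $O(d\log T)$ for both objectives, even under bounded flips (Theorem~\ref{thm:relax}).
\end{itemize}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c|}
\cline{2-4}
& One bit, BB & One bit, BB & Two bits or subsidy\\
& unlimited time & polynomial time & polynomial time\\ \hline
\multicolumn{1}{|l|}{Random flips} & $\Theta(d\log T)$ & $T^{1/2\pm o(1)}$ & $O(d\log T)$\\ \hline
\multicolumn{1}{|l|}{Bounded flips} & $\Theta(d\log T)$ & $T^{1-o(1)}$ & $O(d\log T)$\\ \hline
\end{tabular}
\caption{Gain-from-trade regret for $T=d^k$, with any constant $k>8$ and $d\to\infty$. BB means per-round budget balance. The lower bounds in the middle column assume LWE. Everything else is unconditional, and the upper bounds hold at every horizon.}
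\label{tab}
\end{table}

\paragraph{Comparison with previous work.} These results answer the question of \citet{C26a} for noise in the feedback: the omniscient benchmark remains attainable, and the polynomial rates they anticipated do appear, but for computational reasons. The results also bear on their other question, the trade-off between budget violation and regret. For efficient learners under bounded flips, a logarithmic subsidy separates almost linear regret from logarithmic regret. We know of no earlier computational lower bound on regret in contextual bilateral trade.

Our algorithm also adds to the noiseless theory. The $O(\sqrt d)$ algorithm of \citet{C26b} obtains its lottery over prices and updates from the minimax theorem. We give a closed-form rule with the same regret and $O(d^2)$ operations per round (Theorem~\ref{thm:exact}).

\paragraph{Future Directions.} For profit with one bit and per-round budget balance, we do not determine the minimax rate under bounded flips, nor the polynomial-time rate under random flips. We also do not determine the smallest subsidy that removes the computational barrier.

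\subsection{Technical Challenges and Our Approach}

The hard instances have a narrow trading interval, of width about $\gamma$, at an unknown location. A blind price trades with probability about $\gamma$, so the learner loses a constant amount for each trade it stumbles on. With exact feedback each such trade is a visible linear equation. With noise, the true trades are hidden among many false reports.

\paragraph{Simulating a market from a residue.} An LWE sample reveals a linear function modulo a period. We use it to run a fake market, which reports a trade whenever the price is right modulo the period. This market never misses a true trade, but it also accepts aliases of the right price. We draw a fresh hidden period in each round, so that any given wrong price is an alias with probability $O(n\gamma)$, where $n$ is the LWE dimension. For $\gamma\approx1/n$ the aliases are a legal form of bounded flips. For $\gamma\approx1/(n\sqrt T)$ they are statistically invisible behind random flips. A learner that trades often in this market therefore breaks LWE. Budget balance enters in exactly one place: it prevents the learner from widening the window of valuations that lead to a trade.

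\paragraph{Why finding the interval takes $d\log T$ trades.} For the unconditional lower bound we show that the posterior law of the trading interval stays flat, by bounding its Fourier transform. Low frequencies change slowly because true trades are rare. High frequencies vanish after projection on a fresh random context, as long as the posterior has enough entropy.

\paragraph{Learning from an ambiguous bit.} Confidence regions do not survive noise, and a failed trade does not give a convex constraint in any case. We use instead the quadratic potential of \citet{C26b}, together with their idea of increasing the uncertainty after a surprising outcome. Our contribution here is an explicit pricing rule whose update coefficients are bounded and affine in the trade bit. We can then replace the bit by an unbiased estimate and pay only for the variance.

\subsection{Related Work}

\paragraph{Online Bilateral Trade.} The regret formulation is due to \citet{CCCFL24}, and relaxations of budget balance are studied by \citet{BCCF24} and \citet{LCM26}. \citet{GBCCP25} allow noise in the \emph{valuations}, which is a different model from ours. \citet{CBC26} treat Lipschitz valuations.

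\paragraph{Robust Contextual Search and Pricing.} \citet{LPS21} study contextual search with random flips, and \citet{Sakaue26} obtains its optimal rate efficiently. Adversarial corruptions are studied by \citet{PPS22} and \citet{CS26}, among others. Section~\ref{sec:gft} uses the weight update of \citet{BPS09} for noisy labels. Section~\ref{sec:relax} combines log-concave density updates \citep{PPS22} with the leaky ReLU loss used for Massart noise by \citet{DGT19}. The regularizer in Theorem~\ref{thm:sqrt} comes from matrix exponential weights \citep{TRW05}.

\paragraph{Hardness of Learning with Noise.} LWE implies hardness of learning halfspaces with Massart or agnostic noise \citep{DKMR22,Tiegel23}. Those reductions also exploit periodicity, and passing from LWE to continuous samples is standard \citep{GVV22}. For random label noise, \citet{DDKWZ23} prove a quadratic information--computation gap for statistical query algorithms. These works concern passive samples, whereas our reduction must answer adaptively chosen prices.

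\section{Model and Preliminaries}

Let $d,T\ge2$, and let $\B$ be the Euclidean unit ball of $\R^d$. An oblivious adversary fixes $s,b\in\B$ and contexts $x_1,\dots,x_T\in\B$. Write $s_t=\ip{s,x_t}$ and $b_t=\ip{b,x_t}$. In round $t$ the learner sees $x_t$ and offers $p_t$ to the seller and $q_t$ to the buyer. The trade bit is
\[
y_t=\ind{s_t\le p_t}\,\ind{q_t\le b_t}.
\]
The gain from trade is $(b_t-s_t)y_t$ and the profit is $(q_t-p_t)y_t$. For either objective, the regret is the worst-case expected difference between $\sum_t(b_t-s_t)_+$ and the learner's total. Profit never exceeds gain from trade. Hence lower bounds for gain from trade apply to profit, and upper bounds for profit apply to gain from trade.

\paragraph{Feedback.} The learner sees a report $\tilde y_t\in\{0,1\}$. Given everything up to and including the prices of round $t$, the report differs from $y_t$ with probability $\eta_t$. Under random flips $\eta_t=\eta$, and under bounded flips the adversary chooses $\eta_t\le\eta$. The learner knows $\eta\in(0,1/2)$, and we set $\kappa=1-2\eta$. Under random flips,
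\[
\hat y_t=(\tilde y_t-\eta)/\kappa
\]
is an unbiased estimate of $y_t$ with $|\hat y_t|\le1/\kappa$. In the two-bit model each agent's decision is reported separately, and is flipped with probability at most $\eta$.

\paragraph{Budget Balance.} Per-round budget balance means that $p_t\le q_t$ always. To \emph{post the price $p$} means to set $p_t=q_t=p$. The negative profit of an algorithm is $\sum_t(p_t-q_t)_+y_t$.

\paragraph{Learning with Errors.} A polynomial-time algorithm is a randomized algorithm that runs in time polynomial in $d$, $T$ and the bit length of the contexts. We use the following form of LWE.

\begin{assumption}\label{lwe}
For every constant $c$ there are a modulus $M=M(n)$ with $n^c\le M\le\mathrm{poly}(n)$ and a distribution $\chi$ on $\Z\cap[-n,n]$ with the following property. Draw $w\sim\chi^n$, and consider independent samples $(a,\ip{a,w}+e \bmod M)$, with $a$ uniform in $\Z_M^n$ and $e\sim\chi$. No family of polynomial-size circuits distinguishes polynomially many such samples from uniform elements of $\Z_M^{n+1}$ with advantage $1/2$ for infinitely many $n$.
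\end{assumption}

One may take $M$ prime and $\chi$ a rounded, truncated Gaussian of width $3\sqrt n$. By \citet{Regev09} and the normal form of \citet{ACPS09}, the assumption then holds unless polynomial-size quantum circuits approximate the worst-case lattice problems GapSVP and SIVP within a polynomial factor in infinitely many dimensions.

\paragraph{Quadratic Potentials.} Three of our algorithms track two unknown vectors $\theta_1,\theta_2$ through estimates $\hat\theta_1,\hat\theta_2$, initially zero, and a matrix $A\succ0$. The \emph{energy} of such a state is
\[
\cE=\sum_{i=1}^2(\theta_i-\hat\theta_i)^\top A(\theta_i-\hat\theta_i).
\]
For a context $x$ and a scale $\sigma>0$, define the normalized errors $u=\ip{\theta_1-\hat\theta_1,x}/\sigma$ and $v=\ip{\theta_2-\hat\theta_2,x}/\sigma$, and let $Q=u^2+v^2$. The \emph{update with coefficients $(\alpha,\beta_1,\beta_2)$} is
\[
A'=A+\frac{\alpha}{\sigma}xx^\top,\qquad \hat\theta_i'=\hat\theta_i-\frac{\beta_i}{2}A'^{-1}x .
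\]
If $A'\succ0$, expanding the squares gives
\begin{equation}\label{eq:energy}
\cE'-\cE=\sigma(\alpha Q+\beta_1u+\beta_2v)+\tfrac14(\beta_1^2+\beta_2^2)\,x^\top A'^{-1}x .
\end{equation}

\section{Context-free Bilateral Trade}

Without contexts, noise is harmless. Let $0\le s<b\le1$ be fixed valuations. Draw a uniform price in $[0,1]$ and keep posting it until its negative reports outnumber its positive reports. Then draw a new price, and repeat.

By comparison with a biased random walk, a price outside $[s,b]$ is abandoned after at most $1/\kappa$ rounds in expectation. A price inside $[s,b]$ is kept forever with probability at least $1-\eta/(1-\eta)\ge\kappa$. So the expected number of prices tried is at most $1/(\kappa(b-s))$. Each round at a bad price costs $b-s$, and the gain-from-trade regret is at most $1/\kappa^2$, even under bounded flips.

This algorithm checks a report by asking the same question again. With adversarial contexts a question may never come back, and both of our lower bounds use contexts that are drawn afresh in every round.

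\section{The Contextual Case: Minimax Regret}\label{sec:minimax}

In this section computation is free. We treat gain from trade in Section~\ref{sec:gft} and profit in Section~\ref{sec:profit}.

\subsection{Efficiency Maximization}\label{sec:gft}

Let $\cH$ be the product of two $T^{-3}$-nets of $\B$, so that $\ln|\cH|\le2d\ln(3T^3)$. Draw $U$ uniformly from $[0,1)$ once, and use the price grid $G=\{-1+(j+U)/T: 0\le j<2T\}$. Each pair in $\cH$ predicts a trade bit for every context and price. All pairs start with weight $1$. In each round:
\begin{itemize}
\item If some grid price is predicted to trade by at least half of the total weight, call it a \emph{majority price} and post it.
\item Otherwise, post a uniformly random grid price.
\end{itemize}
Then multiply by $\sqrt{\eta/(1-\eta)}$ the weight of each pair whose prediction differs from the report.

Call the grid \emph{good} if none of its points is within $T^{-3}$ of any $s_t$ or $b_t$. By a union bound, it is good with probability at least $1-4/T$. Let $e_t$ be the fraction of the weight whose prediction at the posted price differs from the true bit $y_t$.

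\begin{lemma}\label{lem:weights}
Fix a good grid. For any rule that chooses grid prices, $\sum_t\E[e_t]\le2\ln|\cH|/\kappa^2$. In a round with no majority price, a uniform grid price satisfies $(b_t-s_t)_+\le4\E[e_t\mid\text{past}]+1/T$.
\end{lemma}

\begin{proof}
The pair of $\cH$ nearest to $(s,b)$ predicts correctly at all grid prices in all rounds. Let $W_t\ge1$ be the total weight divided by the weight of this pair. Pairs that predict correctly keep their relative weight. For any other pair, the relative weight is multiplied in expectation by
\[
(1-\eta_t)\sqrt{\tfrac{\eta}{1-\eta}}+\eta_t\sqrt{\tfrac{1-\eta}{\eta}}\le2\sqrt{\eta(1-\eta)}\le1-\kappa^2/2 .
\]
By Jensen's inequality, $\E\ln W_{t+1}\le\E\ln W_t-\kappa^2\E[e_t]/2$. Summing over $t$ proves the first claim.

For the second, at least $T(b_t-s_t)-1$ of the $2T$ grid prices trade. If there is no majority price, each of them gives $e_t\ge1/2$.
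\end{proof}

\begin{theorem}\label{thm:gft}
With one-bit feedback and bounded flips, there is a per-round budget-balanced algorithm with gain-from-trade regret $O(d\log T/\kappa^2)$.
\end{theorem}

\begin{proof}
Bad grids contribute at most $2T\cdot4/T=8$, so fix a good grid. A majority price incurs regret only if it fails to trade. In that case $e_t\ge1/2$, and the regret is at most $2\le4e_t$. In the other rounds the regret is at most $(b_t-s_t)_+$. By Lemma~\ref{lem:weights}, the total is at most $8\ln|\cH|/\kappa^2+9$.
\end{proof}

The dependence on $d$ and $T$ cannot be improved. The proof is in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
For each $\eta\in(0,1/2)$ there are constants $c_\eta,T_\eta>0$ such that the following holds for $d\ge65$ and $T\ge\max\{(8d)^8,T_\eta\}$. With one-bit feedback and random flips, every per-round budget-balanced algorithm has gain-from-trade regret at least $c_\eta\, d\ln T$.
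\end{theorem}

\subsection{Profit Maximization}\label{sec:profit}

To extract profit we must locate both ends of the trading interval. A price $p^*$ inside the interval makes this possible: $s_t\le\tau$ holds exactly when the price $\min\{\tau,p^*\}$ trades, and $b_t\ge\tau$ holds exactly when $\max\{\tau,p^*\}$ trades. We use the majority price as $p^*$, and limit the damage when it is wrong.

\begin{theorem}\label{thm:profit}
With one-bit feedback and random flips, there is a per-round budget-balanced algorithm with profit regret $O(d\log T/\kappa^2)$.
\end{theorem}

\begin{proof}
Keep the weights of Section~\ref{sec:gft}, and condition on a good grid as before. Also track $(\theta_1,\theta_2)=(s,b)$, starting from $A=I$. Let $\sigma^2=x_t^\top A^{-1}x_t$, and let $\hat s_t,\hat b_t$ be the estimated valuations. There are three kinds of rounds.
\begin{itemize}
\item \emph{Exploit:} if $\sigma\le T^{-2}$, offer $p_t=\hat s_t+1/T$ and $q_t=\max\{p_t,\hat b_t-1/T\}$.
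\item \emph{Search:} otherwise, if there is no majority price, post a uniform grid price and update the weights.
\item \emph{Test:} otherwise, let $p^*$ be a majority price and proceed as follows.
\end{itemize}
Write $y(p)$ for the trade bit at price $p$, and define
\begin{align*}
o_1&=1-y(\min\{\hat s_t+\sigma,p^*\}),& o_2&=y(\min\{\hat s_t-\sigma,p^*\}),& o_5&=1-y(p^*),\\
o_3&=y(\max\{\hat b_t+\sigma,p^*\}),& o_4&=1-y(\max\{\hat b_t-\sigma,p^*\}),
\end{align*}
\[
c=(1-o_1-o_2-o_3-o_4-2o_5,\ o_2-o_1,\ o_4-o_3).
\]
Post one of these five prices uniformly at random. Replacing its trade bit by $5\hat y_t$, and the other four trade bits by $0$, gives an unbiased estimate $\hat c$ of $c$ with $\|\hat c\|=O(1/\kappa)$. Apply the update with coefficients $\lambda\hat c/\sigma$, where $\lambda$ is a small absolute constant times $\kappa^2$. Update the weights only if the fifth price was chosen. We set $e_t=0$ in rounds without a weight update.

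\paragraph{One test.} Let $\varphi=(Q-3,u,v)$. We claim that $\ip{c,\varphi}\le-1+17o_5$. If $o_5=0$, then $o_1,\dots,o_4$ are the indicators of $u>1$, $u\le-1$, $v\ge1$ and $v<-1$. If none of these holds, $\ip{c,\varphi}=Q-3\le-1$. If exactly one holds, $\ip{c,\varphi}$ equals $-|u|$ or $-|v|$ accordingly, and is at most $-1$. If two hold, then $Q\ge2$ and $\ip{c,\varphi}\le3-Q-2\le-1$. If instead $o_5=1$, the first coordinate of $c$ lies in $[-5,-1]$, so $\ip{c,\varphi}\le15-Q+|u|+|v|\le16$. This proves the claim.

Let $\Psi=\cE-3\ln\det A$. The first coordinate $\alpha$ of $\lambda\hat c$ satisfies $|\alpha|\le1/2$. Hence $A'\succ0$, $x_t^\top A'^{-1}x_t\le2\sigma^2$, and $\ln\det A$ changes by $\ln(1+\alpha)\ge\alpha-\alpha^2$. By \eqref{eq:energy} and the choice of $\lambda$,
\[
\E[\Psi'-\Psi\mid\text{past}]\le\lambda\ip{c,\varphi}+3\lambda^2\E\|\hat c\|^2\le\lambda(-\tfrac12+17o_5).
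\]

\paragraph{Summing.} In a test round $\E[e_t\mid\text{past}]\ge o_5/10$. By Lemma~\ref{lem:weights}, the terms $17\lambda o_5$ add up to $O(d\log T)$ in expectation. Moreover, $A\preceq(1+T^5)I$ always, and $\Psi\le2$ initially. It follows that the expected number of tests is $O(d\log T/\kappa^2)$, and that $\E[\cE]=O(d\log T)$ at all times.

Each test costs at most $2$. The search rounds cost $O(d\log T/\kappa^2)$ in total, by Lemma~\ref{lem:weights}. In an exploit round both estimation errors are at most $\sigma\sqrt{\cE}$, so the regret is at most $4/T$ unless $\cE>T^2$. By Markov's inequality, this exception has probability $O(d\log T/T^2)$.
\end{proof}

\section{The Contextual Case: Polynomial Time}\label{sec:poly}

We prove the hardness result in Section~\ref{sec:hard} and match it in Section~\ref{sec:alg}. In Section~\ref{sec:relax} we show that a second bit or a small subsidy removes it.

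\subsection{Hardness with One Bit and Per-Round Budget Balance}\label{sec:hard}

Write $\tor{a}$ for the distance from $a\in\R$ to the nearest integer, and let $J=[1-\frac1{2n},1]$ for $n\ge2$. The first lemma gives an LWE sample a random period that is independent of the vector shown to the learner.

\begin{lemma}[Hidden periods]\label{lem:period}
In polynomial time, and except with probability $2^{-n}$, one can convert $n$ samples as in Assumption~\ref{lwe} into a triple $(z,\omega,\psi)$ with the following properties. The vector $z$ is uniform on $\{0,\frac1M,\dots,\frac{M-1}M\}^n$, the number $\omega$ is uniform on $J$, and $z,\omega,w$ are independent. For LWE samples,
\[
\tor{\psi-\omega\ip{w,z}}\le\xi:=3n^2/M .
\]
For uniform samples, $\psi$ is uniform on $[0,1)$ and independent of $(z,\omega)$.
\end{lemma}

\begin{proof}
Draw $\omega$. Given a sample $(a,a_0)$, draw $(U,U_0)$ uniformly from $[0,1)^{n+1}$, and set $\bar a=(a+U)/M$ and $\psi=(a_0+U_0)/M$. Repeat with new samples until $\bar a\in[0,\omega)^n$. Each attempt succeeds with probability $\omega^n\ge1/2$, so more than $n$ attempts are needed with probability at most $2^{-n}$. Whatever $\omega$ and $w$ are, $\bar a/\omega$ is now uniform on $[0,1)^n$. Round it down to multiples of $1/M$ to get $z$.

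The claim for uniform samples is immediate. For LWE samples, modulo $1$,
\[
\psi-\omega\ip{w,z}=\frac{e+U_0-\ip{w,U}}{M}+\omega\ip{w,\bar a/\omega-z}.
\]
Since $|e|\le n$ and $\|w\|_1\le n^2$, the right side is at most $(n+1+2n^2)/M\le\xi$ in absolute value.
\end{proof}

The second lemma shows that comparing modulo a random period rarely errs, and errs in one direction only.

\begin{lemma}[Aliases are rare]\label{lem:alias}
Fix $\Delta\in\R$, $\gamma\in(0,1/4]$ and $\rho\le\gamma$, and let $\omega$ be uniform on $J$. The event $\tor{\omega\Delta}\le\omega\rho$ is certain if $|\Delta|\le\rho$, and has probability at most $10n\gamma$ otherwise.
\end{lemma}

\begin{proof}
If $|\Delta|\le1/2$, then $\tor{\omega\Delta}=\omega|\Delta|$, so the event holds exactly when $|\Delta|\le\rho$. If $|\Delta|>1/2$, then $\omega\Delta$ is uniform on an interval of length $\ell\ge1/(4n)$. The points of this interval within $\gamma$ of an integer have measure at most $2\gamma(\ell+1)$. The probability is therefore at most $2\gamma(1+4n)\le10n\gamma$.
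\end{proof}

\begin{theorem}\label{thm:hard}
Suppose that Assumption~\ref{lwe} holds, and fix $\eta\in(0,1/2)$, $\delta>0$ and $k\ge1$. Take any polynomial-time, per-round budget-balanced algorithm with one-bit feedback. For all large $T$ and all $d$ with $d\le T\le d^k$, its gain-from-trade regret is at least
\begin{enumerate}
\item[(i)] $T^{1-\delta}$ under bounded flips, and
\item[(ii)] $T^{1/2-\delta}$ under random flips.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that one of the bounds fails for infinitely many pairs $(d,T)$. For such a pair, let $n=\lfloor T^{\zeta}\rfloor-1$ with $\zeta=\min\{1/k,\delta/5\}$. Then $n+1\le d\le T\le\mathrm{poly}(n)$. Choose the constant in Assumption~\ref{lwe} so that $M\ge n^3T$. Set
\[
\gamma=\frac{\eta}{10n}\quad\text{in case (i)},\qquad\gamma=\frac{\sqrt\eta}{100\,n\sqrt T}\quad\text{in case (ii)}.
\]
Generate triples $(z_t,\omega_t,\psi_t)$ for $t\le T$ by Lemma~\ref{lem:period}. We ignore its total failure probability $T2^{-n}=o(1)$.

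\paragraph{The market.} Let $Z=4n^3$. Padding with zeros up to dimension $d$, define
\[
x_t=\Big(\frac12,\frac{z_t}{2n}\Big),\qquad s=\frac2Z(-\gamma,nw),\qquad b=\frac2Z(\gamma,nw).
\]
These vectors lie in $\B$, and the valuations are $(\ip{w,z_t}\mp\gamma)/Z$. For prices $p_t\le q_t$, put
\[
P_t=\tfrac Z2(p_t+q_t),\qquad\rho_t=\gamma-\tfrac Z2(q_t-p_t),\qquad\Delta_t=P_t-\ip{w,z_t}.
\]
A trade happens exactly when $|\Delta_t|\le\rho_t$, and budget balance gives $\rho_t\le\gamma$.

Each round without a trade costs $2\gamma/Z$. So under any legal noise, the expected number of such rounds is $O(n^4T^{1-\delta})=o(T)$ in both cases. By Markov's inequality, at least $T/2$ trades happen with probability $1-o(1)$.

\paragraph{An ideal simulation.} Let $I_t=\ind{\tor{\omega_t\Delta_t}\le\omega_t\rho_t}$. Run the algorithm on the contexts $x_t$. In case (i) report $I_t$. In case (ii) report $I_t$ flipped independently with probability $\eta$. The period $\omega_t$ is independent of $w$, of all contexts, and of everything that determines the prices of round $t$. By Lemma~\ref{lem:alias}, $I_t=1$ whenever $y_t=1$. When $y_t=0$, we have $I_t=1$ with conditional probability at most $10n\gamma$.

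In case (i), $10n\gamma=\eta$, so the reports follow a legal form of bounded flips.

In case (ii), fix $w$, the contexts and the algorithm's coins, and compare the law of the reports with their law under true random flips. Given the same past reports, the two conditional laws agree if $y_t=1$. If $y_t=0$, they are Bernoulli with means $\eta+\eps_t$ and $\eta$, where $0\le\eps_t\le10n\gamma$. By the chain rule and the bound $\mathrm{KL}\le\chi^2$, the Kullback--Leibler divergence between the two report sequences is at most
\[
T\,\frac{(10n\gamma)^2}{\eta(1-\eta)}\le\frac1{50}.
\]
By Pinsker's inequality their total variation distance is at most $1/10$. The number of true trades is a function of the report sequence.

Since $I_t\ge y_t$, in both cases the ideal simulation has $\sum_tI_t\ge T/2$ with probability at least $9/10-o(1)$.

\paragraph{The distinguisher.} The bit $I_t$ depends on the secret $w$. The distinguisher runs the same simulation with
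\[
I_t'=\ind{\tor{\omega_tP_t-\psi_t}\le\omega_t\rho_t}
\]
in its place. It raises an \emph{alarm} if $\big|\tor{\omega_tP_t-\psi_t}-\omega_t\rho_t\big|\le\xi$ in some round. It accepts if there is an alarm or if $\sum_tI'_t\ge T/2$.

For LWE samples, $\tor{\omega_tP_t-\psi_t}$ and $\tor{\omega_t\Delta_t}$ differ by at most $\xi$. With shared randomness, the two simulations therefore coincide until the first alarm. So the distinguisher accepts whenever the ideal simulation has $\sum_tI_t\ge T/2$, which has probability at least $9/10-o(1)$.

For uniform samples, $\psi_t$ is uniform and independent of $(\omega_t,P_t,\rho_t)$. Each round has $I'_t=1$ with probability at most $2\gamma$, and an alarm with probability at most $4\xi$. The acceptance probability is at most $4\gamma+4\xi T=o(1)$.

The contexts are rational with $O(\log n)$ bits per coordinate. Computing the distinguisher's other quantities to polynomially many bits changes these probabilities by $o(1)$. Hard-wiring $d$ and $T$ thus gives polynomial-size circuits with advantage $9/10-o(1)$ for infinitely many $n$, contradicting Assumption~\ref{lwe}.
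\end{proof}

\subsection{A Matching Algorithm for Efficiency Maximization}\label{sec:alg}

We may assume $\|x_t\|=1$, by rescaling contexts and prices and skipping zero contexts. We track the midpoint $\theta_1=(s+b)/2$ and the half-gap $\theta_2=(b-s)/2$, which satisfy $\|\theta_1\|^2+\|\theta_2\|^2\le1$.

Given a context $x$ and a scale $\sigma$, let $g=\ip{\hat\theta_2,x}/\sigma$ be the predicted half-gap in units of $\sigma$. The true one is $r=g+v$. The algorithm draws a number $z$ and posts the price $\ip{\hat\theta_1,x}+\sigma z$. The trade bit is $y=\ind{|z-u|\le r}$, and the regret of the round is $2\sigma r_+(1-y)$.

The \emph{probe} specifies the law of $z$ and a coefficient vector $c=c_0+y\,c_1(z)$. Let $f(z)=\frac1{2(1+|z|)^2}$, which is a probability density, and let $\mathbf e=(1,0,0)$.
\begin{itemize}
\item \emph{Trade expected} ($g\ge1$): $z=0$ and $c=-(1-y)\,\mathbf e$.
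\item \emph{No trade expected} ($g\le-1$): $z\sim f$ and $c=-y\,\mathbf e$.
\item \emph{Uncertain} ($|g|<1$): $z\sim f$ and
\[
c=(0,0,12g_+)+y\Big[\frac{\ind{|z|\le4}}{f(z)}\,(1,-z,-6)-4000\cdot\ind{|z|\ge2}\,\mathbf e\Big].
\]
\end{itemize}
A surprising outcome lowers $A$, which increases the uncertainty along $x$ without blaming either agent. In the uncertain case, a nearby trade raises $A$ and pulls the midpoint towards the price. The following lemma is proved in Appendix~\ref{app:probe}. We have not optimized the constants.

\begin{lemma}[Probe]\label{lem:probe}
Let $\varphi=(Q-\frac14,u,v)$ and $D=-\E\ip{c,\varphi}$. There is an absolute constant $K$ such that, for all $g,u,v\in\R$, we have $\|c_0\|+\sup_z\|c_1(z)\|\le K$ and
\[
r_+\Prob(y=0)\le KD,\qquad\E\|c\|^2\le KD .
\]
\end{lemma}

In particular, the expected regret of a round is at most $2K\sigma D$. We first apply the lemma to exact feedback, using the potential of \citet{C26b}.

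\begin{theorem}\label{thm:exact}
With exact one-bit feedback, there is a per-round budget-balanced algorithm with gain-from-trade regret $O(\sqrt d)$ that uses $O(d^2)$ arithmetic operations per round.
\end{theorem}

\begin{proof}
Start from $A=\sqrt d\,I$. In each round run the probe with $\sigma=\|A^{-1}x\|$, and update with coefficients $\lambda c$, where $\lambda=1/(2K)$. Maintaining $A^{-1}$ by the Sherman--Morrison formula takes $O(d^2)$ operations.

Let $\Psi=\cE+\frac14\tr A^{-1}$ and $\vartheta=x^\top A^{-1}x/\sigma\in(0,1]$. The first coordinate $\alpha$ of $\lambda c$ has $|\alpha|\le1/2$. Hence $A'\succ0$, and
\[
x^\top A'^{-1}x=\frac{\vartheta\sigma}{1+\alpha\vartheta}\le2\sigma,\qquad
\tr A'^{-1}-\tr A^{-1}=-\frac{\alpha\sigma}{1+\alpha\vartheta}\le\sigma(-\alpha+2\alpha^2).
\]
By \eqref{eq:energy}, $\Psi'-\Psi\le\sigma(\lambda\ip{c,\varphi}+\lambda^2\|c\|^2/2)$. By Lemma~\ref{lem:probe}, this has conditional expectation at most $-\lambda\sigma D/2$. Since $\Psi\ge0$ always and $\Psi\le\frac54\sqrt d$ initially, the regret is at most $10K^2\sqrt d$.
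\end{proof}

With noise, the variance of the update no longer vanishes when $D$ does. We take smaller steps, and change the regularizer to keep $A$ bounded below.

\begin{theorem}\label{thm:sqrt}
With one-bit feedback and random flips, there is a polynomial-time, per-round budget-balanced algorithm with gain-from-trade regret $O(\sqrt{T\log d}/\kappa)$.
\end{theorem}

\begin{proof}
Let $a=\ln d+6$, $L=2\ln d+7$ and $\eps=\sqrt{L/T}$. We may assume $\eps\le1$, since otherwise the bound is trivial. Define
\[
R(A)=\tfrac14\tr e^{aI-A},\qquad\Psi=\cE+R(A).
\]
Start from $A=(a+\ln d)I$, so that $\Psi\le L$ initially. In each round run the probe with
\[
\sigma^2=x^\top e^{aI-A}x+\eps^2 .
\]
Form the unbiased estimate $\hat c=c_0+\hat y_tc_1(z)$, and update with coefficients $(\alpha,\beta_1,\beta_2)=(\eps\kappa/K)\,\hat c$. This vector has norm at most $\eps$. If $R(A')>L$ after the update, reset the matrix and the estimates to their initial values.

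At the start of every round $R(A)\le L$. Thus $e^{a-\lambda_{\min}(A)}\le4L\le28d$, which gives $A\succeq2I$. As $|\alpha|/\sigma\le1$, we get $A'\succeq I$. In particular $\Psi'\ge R(A')$, so a reset can only lower the potential.

The Golden--Thompson inequality states that $\tr e^{X+Y}\le\tr(e^Xe^Y)$ for symmetric $X,Y$. Together with $e^{-t}\le1-t+t^2$ for $|t|\le1$, it gives
\[
4\big(R(A')-R(A)\big)\le(e^{-\alpha/\sigma}-1)(\sigma^2-\eps^2)\le-\alpha\sigma+\frac{|\alpha|\eps^2}{\sigma}+\alpha^2\le-\alpha\sigma+2\eps^2 .
\]
Adding \eqref{eq:energy} and using $x^\top A'^{-1}x\le1$, we obtain
\[
\E[\Psi'-\Psi\mid\text{past}]\le-\frac{\eps\kappa}{K}\,\sigma D+\eps^2 .
\]
Summing over the rounds, the regret is at most $2K^2(L+T\eps^2)/(\eps\kappa)=4K^2\sqrt{LT}/\kappa$.

Finally, $\sigma\ge\eps$, $I\preceq A\preceq(L+T)I$, and the estimates have norm at most $T$. So computing the state, $\sigma$ and $z$ to sufficiently small inverse-polynomial error changes each one-round inequality by at most $T^{-2}$. The algorithm therefore runs in polynomial time.
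\end{proof}

\subsection{Two-Bit Feedback or a Small Subsidy}\label{sec:relax}

Either relaxation lets the learner \emph{test} one agent, that is, obtain a noisy comparison between that agent's valuation and a chosen $m\in[-1,1]$. With two bits, it posts $m$ and reads that agent's bit. With one bit, it offers $(p,q)=(m,-1)$ to test the seller and $(1,m)$ to test the buyer, so that the other agent surely accepts. A test costs at most $4$ in regret and at most $2$ in negative profit.

We use two facts about log-concave distributions. First, a real log-concave variable $X$ with standard deviation $\bar\sigma$ satisfies \citep{LV07}
\begin{equation}\label{eq:tail}
\Prob(|X-\E X|\ge t\bar\sigma)\le e^{1-t}\qquad\text{for all }t\ge0 .
\end{equation}
Second, if $L$ is convex, $\Lambda$-Lipschitz and efficiently computable, the density proportional to $e^{-L}$ on $\B$ can be sampled within total variation $\eps$ in time $\mathrm{poly}(d,\Lambda,1/\eps)$ \citep{LV06}.

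For each agent, the algorithm keeps a convex function $L_t$, with $L_1=0$, and the distribution $\mu_t\propto e^{-L_t}$ on $\B$. Let $\bar m_t$ and $\bar\sigma_t$ be the mean and standard deviation of $\ip{w,x_t}$ for $w\sim\mu_t$; we skip zero contexts. Let $\lambda\le1/4$ be a small absolute constant times $\kappa$. By sampling, the algorithm finds $m_t\in[-1,1]$ and $\sigma_t$ with
\begin{equation}\label{eq:est}
|m_t-\bar m_t|\le\lambda\bar\sigma_t,\qquad\bar\sigma_t\le\sigma_t\le2\bar\sigma_t .
\end{equation}
It then distinguishes two cases.
\begin{itemize}
\item If some agent has $\sigma_t>T^{-2}$, test one such agent at $m_t$. Let $Y_t=1$ if the report places the valuation above $m_t$, and $Y_t=-1$ otherwise. Add to that agent's $L_t$ the convex function
\[
\ell_t(w)=\lambda\big(\kappa|V(w)|-Y_tV(w)\big),\qquad V(w)=(\ip{w,x_t}-m_t)/\sigma_t .
\]
\item Otherwise offer $p_t=m_t^S+5/T$ and $q_t=\max\{p_t,m_t^B-5/T\}$, where $m^S_t$ and $m^B_t$ are the estimates for the seller and the buyer.
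\end{itemize}

\begin{theorem}\label{thm:relax}
Under bounded flips, regret $O(d\log T/\kappa^2)$ for both profit and gain from trade is achievable in time $\mathrm{poly}(d,T,1/\kappa)$ in each of the following settings:
\begin{enumerate}
\item[(i)] two-bit feedback with per-round budget balance;
\item[(ii)] one-bit feedback with expected negative profit $O(d\log T/\kappa^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each $\ell_t$ is $T^2/2$-Lipschitz, so $L_t$ is $T^3/2$-Lipschitz and sampling takes polynomial time. By \eqref{eq:tail} and Chebyshev's inequality, polynomially many samples give \eqref{eq:est} in all rounds with probability $1-1/T$. We analyze the process in which any failed estimate is replaced by the exact values. This changes the bounds by $O(1)$.

Fix an agent, with vector $\theta$. Let $Z_t$ be the average of $e^{-L_t}$ over $\B$, and set
\[
\Phi_t=L_t(\theta)+\ln Z_t+3d\ln T+1 .
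\]
The set $N=\theta+T^{-3}(\B-\theta)\subseteq\B$ has relative volume $T^{-3d}$ and lies within distance $2T^{-3}$ of $\theta$. On it, $L_t\le L_t(\theta)+1$. Hence $\mu_t(N)\ge e^{-\Phi_t}$, and in particular $\Phi_t\ge0$. Comparing this with \eqref{eq:tail} gives
\begin{equation}\label{eq:acc}
|\ip{\theta,x_t}-m_t|\le2T^{-3}+\sigma_t(2+\Phi_t).
\end{equation}

\paragraph{Test rounds.} The report is right with probability at least $1-\eta$. So $\E[Y_t]V(\theta)\ge\kappa|V(\theta)|$, and $\E[\ell_t(\theta)]\le0$, conditionally on the past. Under $\mu_t$, the variable $V$ is log-concave, with mean at most $\lambda$ in absolute value and standard deviation in $[\frac12,1]$. By \eqref{eq:tail}, both $\E_{\mu_t}V^4$ and $\E_{\mu_t}[V^2e^{|V|/2}]$ are $O(1)$. H\"older's inequality then gives $\E_{\mu_t}|V|=\Omega(1)$. For either value of $Y_t$,
\[
\frac{Z_{t+1}}{Z_t}=\E_{\mu_t}e^{-\ell_t}\le1-\lambda\kappa\,\E_{\mu_t}|V|+\lambda^2+2\lambda^2\,\E_{\mu_t}[V^2e^{|V|/2}]\le1-\Omega(\kappa^2).
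\]
Thus $\Phi_t$ is a nonnegative supermartingale that drops by $\Omega(\kappa^2)$ in expectation at each test of this agent. The expected number of tests is $O(d\log T/\kappa^2)$. Only tests can have negative profit.

\paragraph{Other rounds.} If $\Phi_t\le T$ for both agents, then by \eqref{eq:acc} both estimates are within $5/T$ of the valuations, and the profit regret is at most $20/T$. By Markov's inequality, the condition fails with probability at most $2(3d\ln T+1)/T$ in each round. These rounds contribute $O(d\log T)$ in total.
\end{proof}

\appendix

\section{Omitted Content from Section~\ref{sec:minimax}}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Set
\[
n=d-1,\qquad\varrho=\frac{1-\eta}{\eta},\qquad k=\Big\lfloor\frac{n\ln T}{32\ln\varrho}\Big\rfloor,\qquad\gamma=\frac{k}{100T},\qquad a=\frac1{2\sqrt n}.
\]
Since $64\le n\le T^{1/8}/8$, a large enough $T_\eta$ ensures that $100\le k\le\sqrt\eta\,T^{1/4}$.

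\paragraph{The instance.} Draw $\theta=(\theta_0,\dots,\theta_n)$ from the following product law $\nu$. The coordinate $\theta_0$ is the sum of two independent uniform variables on $[-\frac14,\frac14]$, and the others are uniform on $[-a,a]$. Obtain $s$ and $b$ by subtracting and adding $2\gamma$ to $\theta_0$. The contexts are independent, with first coordinate $1/2$ and the other coordinates uniform on $[-a,a]^n$.

All these vectors lie in $\B$, and the valuations are $\ip{\theta,x_t}\mp\gamma$. Under budget balance, a trade implies $|p_t-\ip{\theta,x_t}|\le\gamma$. By Yao's principle we may take the algorithm to be deterministic.

Let $Y_t$ indicate that a trade happens in round $t$ and that fewer than $k$ happened before. Modify the process so that the report is a randomly flipped copy of $Y_t$. The two processes agree through the $k$-th trade, so the probability of at least $k$ trades is unchanged. We work in the modified process.

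Let $\mu_t$ be the posterior of $\theta$ given the contexts and reports before round $t$. Let $\tau_t$ be the probability that $Y_t=1$, given this history and $x_t$. Write $\|X\|_2=(\E|X|^2)^{1/2}$. We prove by induction that
\begin{equation}\label{eq:flat}
\|\tau_t\|_2\le50\gamma\qquad\text{for all }t\le T .
\end{equation}
This suffices. It gives $\E\sum_tY_t\le k/2$, so with probability at least $1/2$ there are fewer than $k$ trades. The regret is then at least $\frac12\cdot2\gamma(T-k)\ge k/200$.

\paragraph{Passing to the Fourier transform.} Write $\hat\mu(\omega)=\int e^{i\ip{\omega,\theta}}d\mu(\theta)$ and $\sinc z=(\sin z)/z$. The function $\sinc^2(z/2)=\int_{-1}^1(1-|\xi|)e^{i\xi z}d\xi$ is nonnegative, and is at least $2/3$ on $[-1,1]$. Applying it to $z=(\ip{\theta,x_t}-p_t)/\gamma$ gives Esseen's bound $\tau_t\le3\gamma\int_0^{1/\gamma}|\hat\mu_t(\xi x_t)|\,d\xi$. By Minkowski's inequality,
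\begin{equation}\label{eq:esseen}
\|\tau_t\|_2\le3\gamma\int_0^{1/\gamma}\|\hat\mu_t(\xi x_t)\|_2\,d\xi .
\end{equation}

\paragraph{Low frequencies.} For fixed $\omega$, the sequence $\hat\mu_j(\omega)$ is a martingale that starts at $\hat\nu(\omega)$. Condition on the history and on $x_j$. Since the report is binary, the increment in round $j$ has second moment
\[
\frac{|\mathrm{Cov}(e^{i\ip{\omega,\theta}},\tilde y_j)|^2}{\mathrm{Var}(\tilde y_j)}
=\frac{\kappa^2\,|\E[(e^{i\ip{\omega,\theta}}-\hat\mu_j(\omega))Y_j]|^2}{\mathrm{Var}(\tilde y_j)}
\le\frac{4\tau_j^2}{\eta(1-\eta)}\le\frac{8\tau_j^2}{\eta}.
\]
By the induction hypothesis, $\|\hat\mu_t(\omega)-\hat\nu(\omega)\|_2\le50\gamma\sqrt{8T/\eta}$. The context $x_t$ is independent of $\mu_t$, so the same bound holds for $\omega=\xi x_t$.

The coordinate $\theta_0$ gives $|\hat\nu(\xi x_t)|\le\sinc^2(\xi/8)$, whose integral over $[0,\infty)$ is $4\pi$. So the range $\xi\le T^{1/4}$ contributes to the integral in \eqref{eq:esseen} at most
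\[
4\pi+T^{1/4}\cdot50\gamma\sqrt{8T/\eta}=4\pi+\sqrt{2/\eta}\;kT^{-1/4}\le4\pi+\sqrt2 .
\]

\paragraph{High frequencies.} Here we average over the direction of projection, as in the Fourier proof of Marstrand's theorem by \citet{Kaufman68}. Compare the history with one in which all reports are independent Bernoulli$(\eta)$ variables. Given $\theta$, at most $k$ rounds have $Y_j=1$, so the likelihood ratio $\Lambda_t(\theta)$ is positive and at most $\varrho^k$. Its average $Z_t=\int\Lambda_t\,d\nu$ is the likelihood ratio of the whole history, so $\E[1/Z_t]=1$. By Bayes' rule, $d\mu_t/d\nu\le\varrho^k/Z_t$.

For any $\theta_j'$, Cauchy--Schwarz and $\int_\R\sinc^2=\pi$ give
\[
\E_\nu\big|\sinc\big(a\xi(\theta_j-\theta_j')\big)\big|\le\Big(\frac{\pi}{2a^2\xi}\Big)^{1/2}=\Big(\frac{2\pi n}{\xi}\Big)^{1/2}.
\]
Averaging over $x_t$ alone, we therefore get
\[
\E_{x_t}|\hat\mu_t(\xi x_t)|^2\le\iint\prod_{j=1}^n\big|\sinc\big(a\xi(\theta_j-\theta_j')\big)\big|\,d\mu_t(\theta)\,d\mu_t(\theta')\le\frac{\varrho^k}{Z_t}\Big(\frac{2\pi n}{\xi}\Big)^{n/2}.
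\]
For $\xi\ge T^{1/4}$ we have $2\pi n/\xi\le T^{-1/8}$. Also $\varrho^k\le T^{n/32}$. Hence $\|\hat\mu_t(\xi x_t)\|_2\le T^{-n/64}\le1/T$, and this range contributes at most $1/(\gamma T)=100/k\le1$.

Altogether $\|\tau_t\|_2\le3\gamma(4\pi+\sqrt2+1)<50\gamma$, which proves \eqref{eq:flat}.
\end{proof}

\section{Omitted Content from Section~\ref{sec:poly}}\label{app:probe}

\begin{proof}[Proof of Lemma~\ref{lem:probe}]
The coefficients are bounded because $f\ge1/50$ on $[-4,4]$. Let $I=[u-r,u+r]$ be the set of values of $z$ that trade; it is empty if $r<0$. For $z\in I$ we have $|z|\le|u|+g+v$, and hence
\begin{equation}\label{eq:far}
\sqrt{2Q}\ge|u|+|v|\ge|z|-g .
\end{equation}

\paragraph{Trade expected.} If $0\in I$, all the quantities in the lemma are zero. Otherwise $|u|>r\ge1-|v|$, so $Q>1/2$ and $D=Q-1/4\ge Q/2$. Both $r_+\le|u|$ and $\|c\|^2=1$ are at most $2Q\le4D$.

\medskip
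In the other two cases $\Prob(y=1)\le|I|/2=r_+$, so $\E\|c\|^2=O(r_++g_+^2)$. It is therefore enough to show that $r_++g_+^2=O(D)$.

\paragraph{No trade expected.} Here $g_+=0$. For $z\in I$, \eqref{eq:far} gives $Q\ge(1+|z|)^2/2$, so $Q\ge1/2$ and $Qf(z)\ge1/4$. Thus
\[
D=\int_I(Q-\tfrac14)f(z)\,dz\ge|I|/8=r_+/4 .
\]

\paragraph{Uncertain.} If $r\le0$, there is almost surely no trade, and $D=12g_+(g-r)\ge12g_+^2$.

Now assume $r>0$. Let $I'=\{z\in I:|z|\ge2\}$ and $P=\int_{I'}f$. For $z\in I'$, \eqref{eq:far} gives $\sqrt{2Q}\ge|z|-1\ge(1+|z|)/3$. So $Q\ge1/2$ whenever $I'$ is nonempty, and $Qf\ge1/36$ on $I'$. It follows that $QP\ge|I'|/36$ and
\begin{equation}\label{eq:D}
D\ge2000\,QP-12g_+v-\int_{I\cap[-4,4]}\big(Q-\tfrac14-zu-6v\big)\,dz .
\end{equation}

\paragraph{Sub-case 1: $I\subseteq[-4,4]$.} Then $r\le4$. The interval $I$ is centered at $u$, so the integral equals $2r(v^2-\frac14-6v)$, and
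\[
D\ge r/2-2rv^2+12(r-g_+)v .
\]
If $g\ge0$, then $v=r-g_+$. If $g<0$, then $r-g_+=r\le v\le5$. In both cases $rv^2\le5(r-g_+)v$ and $(r-g_+)v\ge(r-g_+)^2$. Hence $D\ge r/2+2(r-g_+)^2$. This gives $r\le2D$ and $g_+^2\le2(r-g_+)^2+8r\le16D$.

\paragraph{Sub-case 2: $I\not\subseteq[-4,4]$.} By \eqref{eq:far}, $Q\ge4$. The integrand in \eqref{eq:D} is therefore at most $Q+4|u|+6|v|\le Q+8\sqrt Q\le5Q$.

Let $\ell=|I\cap[-4,4]|$. If $\ell>0$, this intersection has an endpoint at $4$ or $-4$, so at least a quarter of it lies in $I'$. Thus $P\ge\ell/200$, and the integral is at most $1000\,QP$.

Next, $|I'|\ge|I|/3$. Indeed, either $I'=I$, or $|I'|\ge2$ and $|I\setminus I'|\le4$. So $QP\ge r/54$. Finally, $g_+v=g_+r-g_+^2\le r-g_+^2$. Substituting into \eqref{eq:D},
\[
D\ge\tfrac{1000}{54}\,r-12r+12g_+^2\ge6r+12g_+^2 .\qedhere
\]
\end{proof}

\end{document}
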